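\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\AG{\mathcal{AG}}
\def\mcC{\mathcal{C}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcH{\mathcal{H}}
\def\mcN{\mathcal{N}}
\def\mcQ{\mathcal{Q}}
\def\tri{\blacktriangle}
\def\osc{\operatorname{osc}}
\numberwithin{equation}{section}

\begin{document}
\title[Self-similar $p$-energies on gaskets with added triangle]{Self-similar $p$-energies with arbitrary weights on Sierpinski gaskets with added triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 31E05, 31C45}
\keywords{$p$-resistance form, $\Gamma$-convergence, Sierpinski gaskets with added triangle, existence, uniqueness}

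\begin{abstract}
We classify the self-similar $p$-energies on Sierpinski gaskets with added triangle, for every $p\in(1,\infty)$, every position of the added triangle and every choice of the four weights. These fractals are in general not post critically finite. We give a necessary and sufficient condition for existence, and prove that the energy is unique up to a constant and depends continuously on the parameters. No symmetry is assumed. This extends a theorem of Cao on rotation invariant resistance forms, and is new also for $p=2$.
\end{abstract}
\maketitle

\section{Introduction}
On a post critically finite (p.c.f.) self-similar set, a self-similar Dirichlet form with given weights is an eigenvector of a finite dimensional renormalization map, see the books \cite{B,Ki}. Sabot \cite{Sabot} found general criteria for the existence and uniqueness of such eigenvectors. His work shows that, already on the Sierpinski gasket, existence fails when the weights are too unbalanced. For $p\neq2$, self-similar $p$-energies were first constructed by Herman, Peirone and Strichartz \cite{HPS}. Cao, Gu and Qiu \cite{CGQ} extended Sabot's existence criterion to them, and Kajino and Shimizu \cite{KS1} developed the theory of $p$-resistance forms.

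The finite dimensional reduction is lost when two cells can meet in infinitely many ways. The basic example comes from Barlow's notes \cite{B}, and we describe it in a slightly more general form. Let $\tri$ be a closed equilateral triangle of side $1$ with vertex set $V_0=\{a_1,a_2,a_3\}$, and let $L_i$ be the side opposite to $a_i$. Fix $z=(z_1,z_2,z_3)$ with $z_i\in L_i\setminus V_0$, and define four affine contractions by
\[F_i(x)=\tfrac12(x+a_i),\qquad F_4(a_i)=F_i(z_i),\qquad i=1,2,3.\]
The \emph{Sierpinski gasket with added triangle} is the attractor $\AG_z=\bigcup_{i=1}^4F_i\AG_z$. If $z_i=(1-2\lambda)a_{i+1}+2\lambda a_{i+2}$ (indices mod $3$) with $0<\lambda<\frac12$, then $F_4$ is a similarity and we get the gasket with added rotated triangle $\AG_\lambda$. It is p.c.f. only for rational $\lambda$.

We are interested in energies that satisfy
\[\mcE(f)=\sum_{i=1}^4r_i^{1-p}\mcE(f\circ F_i).\]
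Cao \cite[Theorem 3.6 and Section 7]{C} proved the following for $p=2$ on $\AG_\lambda$. Given $r_4$, there is exactly one value of $r_1=r_2=r_3$ for which a rotation invariant self-similar resistance form exists, and this form is unique up to a constant among the rotation invariant ones. He also proved continuity in $\lambda$ and $r_4\in(0,1)$. Three questions remain.\vspace{0.15cm}

\noindent\textbf{Q1}. \emph{For exactly which $z$ and $r=(r_1,r_2,r_3,r_4)$ is there a self-similar form?}\vspace{0.15cm}

\noindent\textbf{Q2}. \emph{Is the form unique, and continuous in the parameters, when no symmetry is imposed?}\vspace{0.15cm}

\noindent\textbf{Q3}. \emph{What happens for $p\neq2$?}\vspace{0.15cm}

We answer all three. Let $\rho(z,r)$ be the growth rate of the resistance across the level $n$ approximation of $\AG_z$ (Definition \ref{def34}). Theorem \ref{thm35} says that, for every $p\in(1,\infty)$, a self-similar $p$-energy exists if and only if
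\[\rho(z,r)=1<\min\{r_1+r_2,\ r_2+r_3,\ r_3+r_1\},\]
and that it is then unique up to a constant. No borderline case is left open, and uniqueness holds among all closed convex Markovian energies. We have no closed formula for $\rho$ in general. However, Theorem \ref{thm36} gives sharp explicit bounds on the set of possible weights, and describes it exactly for $\AG_{1/4}$. Corollary \ref{coro37} is Cao's theorem with the symmetry assumption removed, and Theorem \ref{thm38} gives continuity.

The nearest uniqueness results known to us outside the p.c.f. case with $p=2$ all assume symmetry. For $p=2$, the proofs in \cite{C} and, on unconstrained carpets, in \cite{CQ} follow Barlow, Bass, Kumagai and Teplyaev \cite{BBKT} in subtracting one form from another. This step is not available for $p\ne2$. For general $p$, uniqueness is due to Kajino and Shimizu on p.c.f. sets with good symmetry (see \cite{KS2}), and to Yang \cite{Y} on the Sierpinski carpet. See also \cite{CJQ} for convergence of the renormalization on nested fractals.

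Our proofs use several earlier ideas. The energy is constructed as a $\Gamma$-limit of Besov type sums, as in Grigor'yan and Yang \cite{GY}. We force these sums to diverge at the critical exponent by inserting slowly varying coefficients, which is Patterson's device \cite{Pa}. This replaces the p.c.f. approximation of \cite{C}. Degeneration is detected by short-circuiting, in the spirit of \cite{Sabot}. For uniqueness we show, like Yang, that the density between two families of energy measures is constant. We do so by blowing up twice, first at a typical point and then at a corner of a cell. The second step adapts the strong comparison principle and the Perron--Frobenius argument of \cite{KS2}; for $p=2$, see Peirone \cite{Pe}. Symmetry is replaced by the fact that a nonzero current passes through corners of at least two of the three types.

The paper is arranged as follows. Section 2 collects facts on $p$-resistance forms. Section 3 fixes notation and states the main results. Section 4 studies the growth rates, and Section 5 proves the estimates that give the necessity of our condition. Existence, uniqueness and continuity are proved in Section 6. Section 7 separates the cases $r_4<1$ and $r_4\geq1$.

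\section{$p$-resistance forms}
We fix $p\in(1,\infty)$ and write $p'=p/(p-1)$. The set of real functions on $X$ is $l(X)$, and $\osc_Af=\sup_Af-\inf_Af$. The letters $c,C$ denote positive constants that may change from line to line. For $s,t>0$ we put $s\|t=(s^{1-p}+t^{1-p})^{1/(1-p)}$, and we recall the series law
\begin{equation}\label{series}
\min_{\alpha\in\mathbb R}\big(s^{1-p}|\alpha|^p+t^{1-p}|1-\alpha|^p\big)=(s+t)^{1-p},\quad\text{attained at }\alpha=\frac s{s+t}.
\end{equation}

\begin{definition}[\cite{KS1}]\label{def21}
A pair $(\mcE,\mcF)$ is a \emph{$p$-resistance form} on a set $X$ if the following hold.

\noindent(RF1). $\mcF$ is a linear subspace of $l(X)$ containing the constants, and $\mcE^{1/p}$ is a seminorm on $\mcF$ that vanishes exactly on the constants.

\noindent(RF2). $\mcF$ modulo constants is complete under $\mcE^{1/p}$.

\noindent(RF3). $\mcF$ separates the points of $X$.

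\noindent(RF4). For $x,y\in X$ there is $R(x,y)<\infty$ with $|f(x)-f(y)|^p\le R(x,y)\mcE(f)$ for all $f\in\mcF$.

\noindent(RF5). Let $0<q_1\le p\le q_2\le\infty$, and let $T:\mathbb R^m\to\mathbb R^n$ satisfy $T(0)=0$ and $\|T(x)-T(y)\|_{q_2}\le\|x-y\|_{q_1}$. Then for $f\in\mcF^m$ we have $T(f)\in\mcF^n$ and
\[\big\|\big(\mcE(T_l(f))^{1/p}\big)_{l\le n}\big\|_{q_2}\le\big\|\big(\mcE(f_k)^{1/p}\big)_{k\le m}\big\|_{q_1}.\]
\end{definition}

For $p=2$ these are exactly Kigami's resistance forms. Every sum $\sum c_{x,y}|f(x)-f(y)|^p$ with $c_{x,y}\geq0$ satisfies (RF5), by Minkowski's inequality. See \cite[Example 2.2]{KS2} for both facts.

\begin{proposition}[{\cite[Proposition 1.2 and Theorem 1.3]{KS1}}]\label{prop22}
Let $(\mcE,\mcF)$ be a $p$-resistance form and $f,g\in\mcF$.

(a). $\mcE(\varphi\circ f)\le\mcE(f)$ for $1$-Lipschitz $\varphi$, and $\mcE(f\vee g)+\mcE(f\wedge g)\le\mcE(f)+\mcE(g)$.

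(b). $\mcE^{1/p}$ satisfies Clarkson's inequalities, so it is uniformly convex.

(c). $\mcE(f;g)=\frac1p\frac d{dt}\mcE(f+tg)|_{t=0}$ exists. It is linear in $g$ and continuous in $f$. Moreover $\mcE(f;f)=\mcE(f)$, $\mcE(f;1)=0$, and $\mcE(f+g;g)>\mcE(f;g)$ unless $g$ is constant.
\end{proposition}

Let $B\subset X$ be finite and nonempty. By (RF3) and (a), each $u\in l(B)$ has an extension in $\mcF$. By (b), there is a unique extension $H_Bu$ of least energy, and minimizing sequences converge to it. It follows that $H_B$ is continuous from $l(B)$ to $(\mcF,\mcE^{1/p})$. We write $\mcH(B)$ for its range. Thus $h\in\mcH(B)$ if and only if $\mcE(h;\phi)=0$ whenever $\phi|_B=0$.

The \emph{flux} of $h\in\mcH(B)$ at $x\in X$ is $\partial_xh=\mcE(h;\phi)$, where $\phi(x)=1$ and $\phi=0$ on $B\setminus\{x\}$. It depends on neither $\phi$ nor $B$, and vanishes for $x\notin B$. We have
\begin{equation}\label{green}
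\mcE(h;f)=\sum_{x\in B}f(x)\partial_xh,\qquad\sum_{x\in B}\partial_xh=0.
\end{equation}
In particular, a nonconstant $h$ has nonzero flux at two or more points.

\begin{lemma}\label{lemma23}
Let $g,h\in\mcH(B)$ with $g\le h$ on $B$, and let $Z=\{x\in B:g(x)=h(x)\}$.

(a). $g\le h$ on $X$.

(b). $\partial_xh\le\partial_xg$ for $x\in Z$.

(c). If $\emptyset\ne Z\ne B$, then $\partial_xh<\partial_xg$ for some $x\in Z$.
\end{lemma}
\begin{proof}
Parts (a) and (b) are in \cite[Section 2]{KS2}, and we recall the arguments.

(a). On $B$ we have $g\wedge h=g$ and $g\vee h=h$. Proposition \ref{prop22} (a) and the uniqueness of minimizers give $g\wedge h=g$.

(b). Take $\phi$ as in the definition of $\partial_x$, and $t>0$. On $B$ we have $(g+t\phi)\wedge h=g$ and $(g+t\phi)\vee h=h+t\phi$. So the first function has energy at least $\mcE(g)$ and, by convexity, the second has energy at least $\mcE(h)+pt\,\partial_xh$. Hence $\mcE(g)+pt\,\partial_xh\le\mcE(g+t\phi)$. Let $t\to0$.

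(c). Choose $\varepsilon>0$ such that $g'=H_B(g+\varepsilon1_{B\setminus Z})\le h$. By (b), \eqref{green} and Proposition \ref{prop22} (c),
\[\varepsilon\sum_{x\in Z}(\partial_xg-\partial_xh)\geq\varepsilon\sum_{x\in Z}(\partial_xg-\partial_xg')=\mcE(g';g'-g)-\mcE(g;g'-g)>0.\qedhere\]
\end{proof}

\section{A review of $\AG_z$}
\begin{definition}\label{def31}
(a). Let $W_n=\{1,2,3,4\}^n$, $S_n=\{1,2,3\}^n$ and $W_*=\bigcup_{n\geq0}W_n$. For $w\in W_n$ put $|w|=n$, $F_w=F_{w_1}\cdots F_{w_n}$ and $r_w=r_{w_1}\cdots r_{w_n}$. Put $\bar r=\max\{r_1,r_2,r_3\}$.

(b). Let $V_n=\bigcup_{w\in W_n}F_wV_0$, $X_n=\bigcup_{w\in W_n}F_w\partial\tri$ and $X=\bigcup_nX_n$. We call $F_wX$, $w\in W_n$, an \emph{$n$-cell}, and put $B_w=\{x\in\tri:F_wx\in V_{|w|}\}$.

(c). Let $\mcC=\mcC_z$ be the space of functions on $X$ that are continuous on each $X_n$, with the topology of uniform convergence on each $X_n$.
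\end{definition}

The sets $X_n$ are connected and increasing, and $X$ is dense in $\AG_z$. As in \cite[Section 7]{C}, working on $X$ allows all values of $r_4$. The family $\{\AG_z\}$ is invariant under permutations of the indices $1,2,3$, so we often treat only one index.

Any two of the triangles $F_i\tri$ meet in exactly one point. So, given $g_1,\dots,g_4\in l(X)$, there is $f\in l(X)$ with $f\circ F_i=g_i$ for all $i$ if and only if
\begin{equation}\label{glue}
g_i(a_j)=g_j(a_i),\qquad g_4(a_i)=g_i(z_i),\qquad i\ne j\in\{1,2,3\}.
\end{equation}
We then write $f=\langle g_1,g_2,g_3,g_4\rangle$. If $g|_{L_1}=0$, we put $Jg=\langle g,0,0,0\rangle$.

\begin{lemma}\label{lemma32}
Distinct triangles $F_w\tri$, $w\in W_n$, meet only in $V_n$. We have
\[B_{w4}=V_0,\qquad B_{wi}=V_0\cup\{z_i\}\cup(F_i^{-1}B_w\cap\tri),\quad i=1,2,3.\]
Each $B_w$ consists of $V_0$ and at most one further point on each side of $\tri$.
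\end{lemma}
\begin{proof}
We use induction on $n$. The first claim at level $n$ gives $V_{n+1}\cap F_w\tri=F_w(V_1\cup B_w)$ for $w\in W_n$, and it also gives the first claim at level $n+1$. The formulas follow, since $F_4\tri\cap\partial\tri=\emptyset$. For the last claim, note that $F_i\tri\cap L_i=\emptyset$ and $F_i\tri\cap L_j=F_iL_j$ for $i\neq j\in\{1,2,3\}$.
\end{proof}

For $r\in(0,\infty)^4$ and a functional $E$ we write
\[\Lambda E(f)=\sum_{i=1}^4r_i^{1-p}E(f\circ F_i).\]

\begin{definition}\label{def33}
$\mathscr E(z,r)$ is the set of lower semicontinuous functionals $\mcE:\mcC\to[0,\infty]$ with the following properties, where $\mcF=\{\mcE<\infty\}$.

\noindent(E1). $\mcF$ is a linear space, $\mcE^{1/p}$ is a seminorm on it, and $\mcE(1)=0$.

\noindent(E2). $\mcE((f\vee0)\wedge1)\le\mcE(f)$ for all $f\in\mcC$.

\noindent(E3). (RF3) and (RF4) hold.

\noindent(E4). $\mcE=\Lambda\mcE$ on $\mcC$.

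\noindent Its elements are the \emph{self-similar $p$-energies} with weights $r$.
\end{definition}

\noindent\textbf{Remark.} (E4) includes the usual self-similarity of the domain: $f\in\mcF$ if and only if all $f\circ F_i\in\mcF$. This is also how self-similarity is used in \cite[Section 6.2]{C}, where traces are computed cell by cell. A self-similar $p$-resistance form on $\AG_z$ with $\mcF\subset C(\AG_z)$ restricts to an element of $\mathscr E(z,r)$. Its lower semicontinuity follows from reflexivity and (RF4).

\begin{definition}\label{def34}
(a). For $f\in l(X)$ let
\[O_0(f)=(\osc_{\partial\tri}f)^p,\qquad D_0(f)=\sum_{i<j}|f(a_i)-f(a_j)|^p,\]
and put $O_n=\Lambda^nO_0$, $D_n=\Lambda^nD_0$.

(b). We call $f$ \emph{$(i,n)$-flat} if it is constant on $F_wL_i$ for each $w\in W_n$. Put
\[c_n=\inf\{O_n(f):O_0(f)=1\},\qquad c_{n,i}=\inf\{O_n(f):O_0(f)=1,\ f\text{ is $(i,n)$-flat}\}.\]

(c). Define $\rho=\rho(z,r)$ and $\rho_i=\rho_i(z,r)$ by $\rho^{1-p}=\lim_nc_n^{1/n}$ and $\rho_i^{1-p}=\lim_nc_{n,i}^{1/n}$.
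\end{definition}

Since $O_{n+m}\geq c_nO_m$, we have $c_{n+m}\geq c_nc_m$. The same holds for $c_{n,i}$, because an $(i,n)$-flat function is $(i,m)$-flat for $m\le n$. So the limits exist and equal the suprema. H\"older's inequality gives $c_1\geq(r_1+r_2+r_3)^{1-p}$, and the test function $1_{\{a_i\}}$ gives $c_{n,i}\le r_i^{(1-p)n}$. Hence
\begin{equation}\label{trivial}
r_i\le\rho_i\le\rho\le r_1+r_2+r_3,\qquad i=1,2,3.
\end{equation}
As functions of $r$, both $\rho$ and $\rho_i$ are nondecreasing and homogeneous of degree one, so they are continuous.

\subsection{Main results}
Below, $\{i,j,k\}$ always stands for $\{1,2,3\}$. We call $(z,r)$ \emph{admissible} if
\[\rho_i(z,r)<r_j+r_k\qquad\text{for }i=1,2,3.\]
This condition is unchanged when $r$ is multiplied by a constant. It says that for each $i$ there is one level $n$ with $c_{n,i}>(r_j+r_k)^{(1-p)n}$.

\begin{theorem}\label{thm35}
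For every $p\in(1,\infty)$, every $z$ and every $r\in(0,\infty)^4$, the following are equivalent.

(a). $\mathscr E(z,r)\ne\emptyset$.

(b). $\rho(z,r)=1<\min\{r_1+r_2,r_2+r_3,r_3+r_1\}$.

(c). $\rho(z,r)=1$ and $(z,r)$ is admissible.

\noindent In this case $\mathscr E(z,r)$ consists of the positive multiples of a single $\mcE$, and $(\mcE,\mcF)$ is a $p$-resistance form on $X$. It extends to a $p$-resistance form on $\AG_z$ whose domain is a dense subspace of $C(\AG_z)$ if and only if $r_4<1$.
\end{theorem}

Thus some multiple of $r$ carries a self-similar $p$-energy exactly when $(z,r)$ is admissible, and this multiple is $r/\rho(z,r)$.

\begin{theorem}\label{thm36}
(a). If $r_i+(r_j\|r_k)<r_j+r_k$ for $i=1,2,3$, then $(z,r)$ is admissible. If $(z,r)$ is admissible, then $r_i<r_j+r_k$ for $i=1,2,3$.

(b). Let each $z_i$ be the midpoint of $L_i$. Put $m_i=r_j+r_k$ and $\tau_i=r_j\|r_k$. Then $(z,r)$ is admissible if and only if
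\[(m_i-\tau_i)(m_i-r_i)>(\tau_ir_i)\|(m_ir_4),\qquad i=1,2,3.\]
\end{theorem}

\noindent\textbf{Remark.} The first condition in (a) is the one known on the Sierpinski gasket \cite{Sabot,CGQ}. The two conditions in (a) are the limits of (b) as $r_4\to\infty$ and as $r_4\to0$. So both thresholds are sharp.

\begin{corollary}\label{coro37}
For every $z$ and $s>0$ there is exactly one $t>0$ such that $\mathscr E(z,(t,t,t,s))\ne\emptyset$. The energy is unique up to a constant, and on $\AG_\lambda$ it is automatically rotation invariant.
\end{corollary}

To compare different $z$, let $Y=C(\partial\tri)^{W_*}$ with the product topology, which is separable and metrizable. The map $f\mapsto(f\circ F_w|_{\partial\tri})_w$ identifies $\mcC_z$ with the closed subspace of those $(f_w)_w$ that satisfy
\begin{equation}\label{relations}
f_{wi}=f_w\circ F_i\text{ on }L_j,\qquad f_{w4}(a_i)=f_{wi}(z_i),\qquad i\ne j\in\{1,2,3\}.
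\end{equation}
Functionals on $\mcC_z$ are extended to $Y$ by $+\infty$. We normalize them by means of
\[\beta(\mcE)=\min_{1\le i\le3}\ \inf\{\mcE(f):f|_{V_0}=1_{\{a_i\}}\}.\]

\begin{theorem}\label{thm38}
The set $\Omega$ of admissible pairs is open, and $\rho$ is continuous on it. For $(z,r)\in\Omega$, let $\mcE_{z,r}$ be the element of $\mathscr E(z,r/\rho(z,r))$ with $\beta(\mcE_{z,r})=1$. If $(z^n,r^n)\to(z,r)$ in $\Omega$, then $\mcE_{z^n,r^n}$ $\Gamma$-converges to $\mcE_{z,r}$ on $Y$.
\end{theorem}

\section{The growth rates}
We start with two chaining estimates. Let $x\in\partial\tri$, and choose $w\in S_n$ with $x\in F_w\partial\tri$. The point $F_{w_1\cdots w_k}a_{w_{k+1}}$ is a vertex of both $F_{w_1\cdots w_k}\tri$ and $F_{w_1\cdots w_{k+1}}\tri$. Joining $a_1$ to $x$ through these points gives, for $f\in l(X)$,
\begin{equation}\label{chain}
O_0(f)^{1/p}\le2\sum_{k<n}\max_{w\in S_k}\osc_{V_0}(f\circ F_w)+2\max_{w\in S_n}O_0(f\circ F_w)^{1/p}.
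\end{equation}
If $x\in L_i$, we can avoid the letter $i$, and then the chain converges to $x$ inside $L_i$. Therefore
\begin{equation}\label{chain2}
O_0(f)^{1/p}\le2\sum_{k\geq0}\bar r^{\,k/p'}D_k(f)^{1/p},\qquad f\in\mcC.
\end{equation}

Next, suppose that $t>\bar r$ and $O_n(f)\le At^{(1-p)n}$ for all $n$. Then
\begin{equation}\label{equi}
O_0(f\circ F_{wv})\le A\,(r_wt^{-|w|})^{p-1}(\bar r/t)^{(p-1)k},\qquad w\in W_*,\ v\in S_k.
\end{equation}
This is a modulus of continuity for $f\circ F_w$ on $\partial\tri$ that does not depend on $z$. So $f\in\mcC$. By the Arzel\`a--Ascoli theorem, such functions with $f(a_1)$ bounded form a relatively compact subset of $Y$.

\begin{lemma}\label{lemma41}
Let $k\geq1$ be such that $z_2,z_3\notin F_1^k\tri$, and put $b=r_1^k(r_2\|r_3\|r_4)$. Then $\rho_1\geq r_1+b\rho_1^{-k}$. In particular, $\rho_i>r_i$ for $i=1,2,3$, and $\rho>\bar r$.
\end{lemma}
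\begin{proof}
Let $q_n^{1-p}$ be the infimum of $O_n(f)$ over all $(1,n)$-flat $f:X\to[0,1]$ with $f(a_1)=1$ and $f|_{L_1}=0$. Then $c_{n,1}\le q_n^{1-p}<\infty$. Take competitors $f$ for $q_n$ and $g$ for $q_{n-k}$. The function $\psi=J^kg$ vanishes on $L_1\cup\{z_2,z_3\}$. So, for $\alpha\in[0,1]$,
\[\big\langle1-\alpha+\alpha f,\ (1-\alpha)\psi,\ (1-\alpha)\psi,\ (1-\alpha)\psi\big\rangle\]
is a competitor for $q_{n+1}$. The value of $O_{n+1}$ on it is $\alpha^pr_1^{1-p}O_n(f)+(1-\alpha)^pb^{1-p}O_{n-k}(g)$. By \eqref{series}, $q_{n+1}\geq r_1q_n+bq_{n-k}$. Hence $q_n\geq cx^n$, where $x$ is the positive root of $x=r_1+bx^{-k}$. So $\rho_1\geq x$, and the claim follows.
\end{proof}

\begin{lemma}\label{lemma42}
If $\bar r<t<\rho$, there is $f\in\mcC$ that is nonconstant on some $F_wV_0$ and satisfies $O_m(f)\le2t^{(1-p)m}$ for all $m$.
\end{lemma}
\begin{proof}
The sequence $c_nt^{(p-1)n}$ tends to $0$, so for infinitely many $n$ its $n$-th term is at most all earlier terms. For such $n$, choose $f_n:X\to[0,1]$ with $O_0(f_n)=1$ and $O_n(f_n)\le2c_n$. Then
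\[O_m(f_n)\le2c_n/c_{n-m}\le2t^{(1-p)m},\qquad m\le n.\]
Let $f$ be a cluster point of $\{f_n\}$ in $[0,1]^X$. It satisfies these bounds for all $m$, so $f\in\mcC$ by \eqref{equi}. Fix $m$ with $4(\bar r/t)^{m/p'}\le\frac12$, and apply \eqref{chain} at level $m$ to $f_n$. The last term is at most $\frac12$, so the first is at least $\frac12$. The first term involves finitely many points, so it is also at least $\frac12$ for $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm36}]
Suppose that $\sigma\geq r_1$ and
\begin{equation}\label{sigma}
(\osc_{V_0}f)^p\le C\sigma^{(p-1)n}O_n(f)\quad\text{for all $n$ and all $(1,n)$-flat }f.
\end{equation}
Apply this to each $f\circ F_w$ in \eqref{chain}, with $n-|w|$ in place of $n$. We get $O_0(f)\le C(n+1)^pM^{(p-1)n}O_n(f)$, where $M=\max\{\sigma,r_2,r_3\}$. Thus \eqref{sigma} implies $\rho_1\le\max\{\sigma,r_2,r_3\}$. Put $\tau=r_2\|r_3$.

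(a). Let $f$ be $(1,n)$-flat and $\delta_w=\osc_{V_0}(f\circ F_w)$. For $|w|<n$ we have $\delta_{w2}=\delta_{w3}$ and $\delta_w\le\delta_{w1}+\delta_{w2}$. By \eqref{series}, $\sum_{i\le3}r_i^{1-p}\delta_{wi}^p\geq(r_1+\tau)^{1-p}\delta_w^p$. So \eqref{sigma} holds with $\sigma=r_1+\tau$, which proves the first claim. The second follows from \eqref{trivial}.

(b). Let $\sigma>\max\{r_1,\tau\}$ solve
\[(\sigma-\tau)(1-r_1/\sigma)=(\tau r_1/\sigma)\|r_4.\]
On this range the left side increases from $0$ to $\infty$ and the right side decreases. So $\sigma$ is unique, and the stated inequality for $i=1$ is equivalent to $\sigma<r_2+r_3$. It suffices to show $\sigma\le\rho_1\le\max\{\sigma,r_2,r_3\}$.

Put $x=r_1/\sigma$ and $y=1-x$, so that $\sigma y=\tau y+\big((\tau x)\|r_4\big)$. Define
\[E(f)=x^{1-p}|f(a_1)-f(z_2)|^p+y^{1-p}|f(z_2)-f(a_2)|^p.\]
Note that $z_2,z_3$ are the endpoints of $F_1L_1$. So a $(1,2)$-flat $f$ takes a single value $\nu$ at the points $F_iz_j$, $i,j\in\{2,3\}$, and on $F_4L_1$. We apply \eqref{series} in cells $1$ and $4$, and then once more:
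\begin{align*}
\Lambda E(f)&\geq r_1^{1-p}|f(a_1)-f(z_2)|^p+\big((\tau x)\|r_4\big)^{1-p}|f(z_2)-\nu|^p+(\tau y)^{1-p}|\nu-f(a_2)|^p\\
&\geq\sigma^{1-p}E(f).
\end{align*}
Hence $(\osc_{V_0}f)^p\le E(f)\le\sigma^{(p-1)n}\Lambda^nE(f)$ for $(1,n+1)$-flat $f$. Since $\Lambda^nE\le CO_n\le CO_{n+1}$, this gives \eqref{sigma}.

Conversely, prescribe three values: one at $a_1$, one on $F_1L_1$ and one on $L_1$. We claim that some $(1,n+1)$-flat $f$ takes them and has $O_n(f)\le C\sigma^{(1-p)n}E(f)$, with $C$ independent of $n$. For $n=0$, use the second value everywhere off $\{a_1\}\cup L_1$. To pass from $n$ to $n+1$, glue four such functions. Choose their free values $f(F_1z_2)$, $f(F_4z_2)$ and $\nu$ so that both inequalities above are equalities. This proves the claim. So $c_{n,1}\le C\sigma^{(1-p)n}$ and $\rho_1\geq\sigma$.
\end{proof}

\section{Energy estimates}
\subsection{Interpolation}
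\begin{lemma}\label{lemma51}
Let $\mcE:\mcC\to[0,\infty]$ satisfy (E1), (E2) and (E4), and let $\mcF$ separate the points of $V_0$. For disjoint closed sets $A,A'\subset\partial\tri$ there is $f\in\mcF$ with $0\le f\le1$, $f|_A=1$ and $f|_{A'}=0$. Moreover, $\mcF$ separates the points of $X$.
\end{lemma}
\begin{proof}
Some element of $\mcF$ is injective on $V_0$. Its truncations and the constants span $l(V_0)$, so $\mcF|_{V_0}=l(V_0)$. Hence any $g_1,g_2,g_3\in\mcF$ with $g_i(a_j)=g_j(a_i)$ can be completed to $\langle g_1,g_2,g_3,g_4\rangle\in\mcF$. By induction, we may prescribe $f\circ F_w\in\mcF$ for all $w\in S_n$, as long as the values at common vertices agree.

Take $n$ with $2^{1-n}<d(A,A')$. Among the vertices of the triangles $F_w\tri$, $w\in S_n$, give the value $1$ to those of triangles that meet $A$, and $0$ to the rest. Interpolate in each of these cells, by a constant whenever possible, and truncate. This gives $f$.

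It follows that $\mcF$ interpolates any data on a finite subset of $\partial\tri$. For $x,y\in X_n$, Lemma \ref{lemma32} then lets us interpolate any data on $V_n\cup\{x,y\}$, one $n$-cell at a time.
\end{proof}

The points of $B_w\setminus V_0$ can be arbitrarily close to $V_0$. We put $d_w=d(B_w\setminus V_0,V_0)$, with $d_w=1$ if $B_w=V_0$.

\begin{lemma}\label{lemma52}
Let $\mcE\in\mathscr E(z,r)$. For each $w\in W_*$ there is a set $U_w$ of at most four words $v$, all with $2^{-|v|}\geq d_w$, with the following property. For every $f\in\mcC$ there is $g\in\mcF$ with $g=f$ on $B_w$ and
\begin{equation}\label{interp}
\mcE(g)\le C\sum_{v\in U_w}r_v^{1-p}\big(\osc_{B_w\cap F_v\partial\tri}f\big)^p,
\end{equation}
where $C$ is independent of $w$ and $f$. Consequently, there is $g_n\in\mcF$ with $g_n=f$ on $V_n$ and
\begin{equation}\label{interp2}
\mcE(g_n)\le C\sum_{w\in W_n}\sum_{v\in U_w}r_{wv}^{1-p}O_0(f\circ F_{wv}).
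\end{equation}
\end{lemma}
\begin{proof}
Let $M_i$ be the closed middle half of $L_i$. By Lemma \ref{lemma51}, fix $\phi_i\in\mcF$ equal to $1$ on $M_i$ and to $0$ on the other two sides. Also fix $\psi_i\in\mcF$ equal to $\delta_{ij}$ on $\partial\tri\cap F_j^2\tri$, $j=1,2,3$. We may assume $f(a_1)=0$, and we put $g_0=\sum_if(a_i)\psi_i$.

Let $x\in(B_w\setminus V_0)\cap L_i$. If $x\in M_i$, put $v(x)=\emptyset$. Otherwise $x\in F_j^2\tri$ for some $j\ne i$, so $g_0(x)=f(a_j)$. In that case we choose $v(x)=j\cdots j$ with $F_{v(x)}^{-1}x\in M_i$. In both cases,
\[|f(x)-g_0(x)|\le C\osc_{B_w\cap F_{v(x)}\partial\tri}f.\]
Let $\phi_x=\phi_i\circ F_{v(x)}^{-1}$ on $F_{v(x)}X$, and $\phi_x=0$ elsewhere. This respects \eqref{glue}, because $\phi_i|_{L_j}=0$. So $\mcE(\phi_x)=r_{v(x)}^{1-p}\mcE(\phi_i)$. Also $\phi_x(x)=1$, and $\phi_x$ vanishes on the two sides other than $L_i$, which contain $B_w\setminus\{x\}$.

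Take $g=g_0+\sum_x(f(x)-g_0(x))\phi_x$, and let $U_w$ consist of $\emptyset$ and the words $v(x)$. This gives \eqref{interp}. For \eqref{interp2}, apply \eqref{interp} to each $f\circ F_w$ and glue by Lemma \ref{lemma32}.
\end{proof}

\subsection{Necessary conditions}
\begin{proposition}\label{prop53}
Let $\mcE\in\mathscr E(z,r)$. Then Theorem \ref{thm35} (b) holds, $\bar r<1$, and $O_n\le C\mcE$ with $C$ independent of $n$.
\end{proposition}
\begin{proof}
Suppose $\rho>1$. By Lemma \ref{lemma41} we can choose $t$ with $\max\{1,\bar r\}<t<\rho$. Take $f$ from Lemma \ref{lemma42}. By \eqref{interp2}, $\mcE(g_n)\le C\sum_{m\geq n}O_m(f)\to0$. Then (RF4) shows that $f$ is constant on each $V_m$, a contradiction. So $\bar r<\rho\le1$.

By (RF4) and (E4), $D_k\le C\mcE$ for all $k$. Now \eqref{chain2} gives $O_0\le C\mcE$, and so $O_n\le C\mcE$. Testing with one element of $\mcF$ that is nonconstant on $V_0$, we see that $c_n$ is bounded. Hence $\rho\geq1$.

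Finally, suppose $r_2+r_3\le1$, and let $f\in\mcF$. For a word $v$ in the letters $2,3$, let $\delta_v$ be the oscillation of $f$ on $F_{v1}V_0=\{F_va_1,F_{v2}a_1,F_{v3}a_1\}$. Put $\varepsilon_n=\sum_{v\in\{2,3\}^n}r_v^{1-p}\delta_v^p$. No word $v1$ is a prefix of another, so $\sum_n\varepsilon_n\le C\mcE(f)$. For $j=2,3$, continuity on $F_v\partial\tri$ gives $f(F_{vj^k}a_1)\to f(F_va_j)$ as $k\to\infty$. Therefore, by H\"older's inequality,
\[|f(a_2)-f(a_3)|\le\sum_{k\geq0}\sum_{v\in\{2,3\}^n}(\delta_{v2^k}+\delta_{v3^k})\le(r_2+r_3)^{n/p'}\sum_{k\geq0}\big(r_2^{k/p'}+r_3^{k/p'}\big)\varepsilon_{n+k}^{1/p}.\]
The right side tends to $0$ as $n\to\infty$. This contradicts (RF3).
\end{proof}

\begin{lemma}\label{lemma54}
If $\mcE,\mcE'\in\mathscr E(z,r)$, then $C^{-1}\mcE\le\mcE'\le C\mcE$.
\end{lemma}
\begin{proof}
Let $\mcE(f)<\infty$. Apply \eqref{interp2} to $\mcE'$ and use $O_0\le C\mcE$. Since $\#U_w\le4$, we get $\mcE'(g_n)\le C\mcE(f)$. By Proposition \ref{prop53} and \eqref{equi}, $\{g_n\}$ is relatively compact in $\mcC$. As $g_n=f$ on $V_n$, we have $g_n\to f$. Lower semicontinuity gives $\mcE'(f)\le C\mcE(f)$. Now exchange $\mcE$ and $\mcE'$.
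\end{proof}

\section{Existence and uniqueness}
In Theorem \ref{thm35}, (a) implies (b) by Proposition \ref{prop53}, and (b) implies (c) by \eqref{trivial}. We now prove that (c) implies (a), and then prove uniqueness.

\subsection{Proof of the existence}
\begin{lemma}\label{lemma61}
Let $\rho(z,r)=1$, $\eta>0$ and $\kappa=1+\eta$, with $\kappa^2\bar r^{\,p-1}\le1$. There are $b_n>0$ with $b_0\le\eta$ and $\kappa^{-1}\le b_{n+1}/b_n\le\kappa$ such that the functional $\mcQ=\sum_{n\geq0}b_nD_n$ on $\mcC$ has $\beta(\mcQ)=1$. Moreover,
\begin{equation}\label{OQ}
\tfrac13\mcQ\le\sum_{n\geq0}b_nO_n\le C\mcQ\quad\text{on }\mcC,
\end{equation}
where $C$ depends only on $p$ and a lower bound for $1-\bar r$.
\end{lemma}
\begin{proof}
By \eqref{chain2} and Minkowski's inequality, $O_n^{1/p}\le2\sum_k\bar r^{\,k/p'}D_{n+k}^{1/p}$. Under the ratio condition, a second use of Minkowski's inequality gives
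\[\Big(\sum_nb_nO_n\Big)^{1/p}\le2\sum_k(\kappa\bar r^{\,p-1})^{k/p}\mcQ^{1/p}.\]
Together with $D_0\le3O_0$, this proves \eqref{OQ}.

First take $b_n=\kappa^{-|n-N|}$. Apply Lemma \ref{lemma42} with $\bar r<t<1$ and $t^{1-p}<\kappa$. We get a function $f\circ F_w$ with finite $\mcQ$ that is nonconstant on $V_0$. A truncation of an affine image of it equals some $1_{\{a_i\}}$ on $V_0$. So $\beta(\mcQ)<\infty$.

On the other hand, $\beta(\mcQ)\geq c_N/C$ by \eqref{OQ}. Since $c_N^{1/N}\to1$, we have $b_0/\beta(\mcQ)\le C\kappa^{-N}/c_N\le\eta$ for large $N$. Fix such an $N$ and divide all $b_n$ by $\beta(\mcQ)$.
\end{proof}

By an \emph{$\eta$-approximate energy} for $(z,r)$ we mean either a sum $\mcQ$ as in Lemma \ref{lemma61}, or a $p$-resistance form $\mcQ\in\mathscr E(z,r)$ with $\beta(\mcQ)=1$. The second kind is needed only for Theorem \ref{thm38}. In both cases $\rho(z,r)=1$, the functional $\mcQ$ satisfies (E1), (E2) and (RF5), and
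\begin{equation}\label{approx}
\kappa^{-1}\Lambda\mcQ\le\mcQ\le\kappa\Lambda\mcQ+\eta D_0.
\end{equation}
The next two statements share the following setting.\vspace{0.15cm}

\noindent\textbf{(S)}. \textit{$(z^n,r^n)\to(z,r)$ with $z_i\in L_i\setminus V_0$ and $r\in(0,\infty)^4$, $\eta_n\to0$, and $\mcQ_n$ is an $\eta_n$-approximate energy for $(z^n,r^n)$.}\vspace{0.15cm}

Under (S), the integer $k$ in Lemma \ref{lemma41} can be taken independent of $n$, and that lemma gives $\bar r<1$. Our main estimate prevents one side of $\tri$ from being short-circuited in the limit.

\begin{lemma}\label{lemma62}
Assume (S), and assume that the minimum in $\beta(\mcQ_n)$ is attained at $i=1$ for all $n$. Put
\[\gamma_n=\inf\{\mcQ_n(u):u(a_2)=0,\ u(a_3)=1\}\in(0,\infty].\]
If $r_2+r_3>1$, then $\limsup_n\gamma_n<\infty$.
\end{lemma}
\begin{proof}
We fix a large $n$ and drop it from the notation. All constants below are independent of $n$. Call $f\in\mcC$ \emph{controlled} if $0\le f\le1$ and $\mcQ(f)\le C$. By \eqref{approx}, gluing controlled functions gives a controlled function.\vspace{0.1cm}

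\noindent\textit{Step 1: there is a controlled $\psi$ with $\psi(a_1)=1$ and $\psi=0$ on $L_1\cup\{z_2,z_3\}$.}

Take a controlled $\psi_0$ with $\psi_0|_{V_0}=1_{\{a_1\}}$. Then $\chi_0=\langle\psi_0,0,0,\psi_0(z_1)\psi_0\rangle$ equals $1$ at $a_1$ and vanishes on $L_1$. Let $\psi=J^k\chi_0$, with $k$ as in Lemma \ref{lemma41}.\vspace{0.1cm}

\noindent\textit{Step 2: there is a controlled $\chi$ with $\chi|_{L_1}=0$ and $\max\{\chi(z_2),\chi(z_3)\}=1$.}

We measure height from $L_1$, so that $a_1$ has height $1$. Suppose that $\chi_m$ vanishes on $L_1$ and equals $1$ at all points of $\partial\tri$ of height at least $2^{-m}$. This holds for $\chi_0$. If $\max\{\chi_m(z_2),\chi_m(z_3)\}\geq\frac12$, we stop and take $\chi=(2\chi_m)\wedge1$. Otherwise $\chi'=(2\chi_m-1)\vee0$ vanishes at $z_2$ and $z_3$. Then $\chi_{m+1}=\langle1,\chi',\chi',\chi'\rangle$ is well defined and has the required property for $m+1$. The process stops at the latest when $2^{-m}$ is below the height of $z_2$, so the number of steps is bounded.\vspace{0.1cm}

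\noindent\textit{Step 3: iteration.}

Exchanging the indices $2$ and $3$ if necessary, we assume $\chi(z_3)=1$. Put $\alpha=r_2/(r_2+r_3)$. Given $u:X\to[0,1]$ with $u(a_2)=0$ and $u(a_3)=1$, define
\begin{align*}
g_1&=\alpha u(a_1),& g_3&=\alpha+(1-\alpha)u+s\chi+t\psi,\\
g_2&=\alpha u,& g_4&=\alpha u(z_2)+\alpha\big(u(a_1)-u(z_2)\big)\psi.
\end{align*}
Here $s\in[-1,1]$ is chosen so that $g_3(z_3)=\alpha u(z_2)$, and then $t\in[-2,2]$ so that $g_3(a_1)=\alpha u(a_1)$. Now \eqref{glue} holds. Let $\Phi u=(\langle g_1,g_2,g_3,g_4\rangle\vee0)\wedge1$. Again $\Phi u(a_2)=0$ and $\Phi u(a_3)=1$.

Put $\mcN_l=\sum_{m\le l}b_mO_m$ if $\mcQ$ is of the first kind, and $\mcN_l=\mcQ$ otherwise. In both cases $\mcN_l\le C\mcQ$ on $\mcC$, and $\mcN_{l+1}\le\kappa\Lambda\mcN_l+\eta O_0$. Choose $u_0\in\mcC$ as above with $\mcN_0(u_0)<\infty$, and let $u_{l+1}=\Phi u_l$. By the triangle inequality and \eqref{series},
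\[\mcN_{l+1}(u_{l+1})^{1/p}\le\kappa^{1/p}(r_2+r_3)^{-1/p'}\mcN_l(u_l)^{1/p}+C.\]
For large $n$ the coefficient is at most a fixed number less than $1$. So $\limsup_l\mcN_l(u_l)\le C$, which finishes the proof for the second kind.

For the first kind, let $u$ be a cluster point of $\{u_l\}$ in $[0,1]^X$. Then $\sum_mb_mO_m(u)\le C$. Since $b_m\geq b_0\kappa^{-m}$ and $\kappa\bar r^{\,p-1}<1$, \eqref{equi} gives $u\in\mcC$. By \eqref{OQ}, $\mcQ(u)\le3C$.
\end{proof}

\begin{proposition}\label{prop63}
Assume (S), and let $(z,r)$ be admissible. Then a subsequence of $\{\mcQ_n\}$ $\Gamma$-converges on $Y$ to a $p$-resistance form $\mcE\in\mathscr E(z,r)$ with $\beta(\mcE)=1$.
\end{proposition}
\begin{proof}
After passing to a subsequence and permuting indices, the minimum in $\beta(\mcQ_n)$ is attained at $i=1$.\vspace{0.1cm}

\noindent\textit{Compactness.} Truncate $f$ across the larger gap between its three values on $V_0$. As $\beta(\mcQ_n)=1$, this gives $\mcQ_n(f)\geq(\frac12\osc_{V_0}f)^p$. By \eqref{approx}, $D_k\le C\kappa_n^k\mcQ_n$, where $\kappa_n=1+\eta_n$. Then \eqref{chain2} and \eqref{approx} give, for large $n$,
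\begin{equation}\label{coercive}
O_k\le C\kappa_n^k\mcQ_n,\qquad k\geq0,
\end{equation}
where $D_k$ and $O_k$ refer to $(z^n,r^n)$. By \eqref{equi}, any sequence $f^n$ with $f^n(a_1)$ and $\mcQ_n(f^n)$ bounded has a subsequence that converges in $Y$. By \eqref{relations}, the limit lies in $\mcC_z$.\vspace{0.1cm}

\noindent\textit{Nondegeneracy.} Choose $\psi_1^n$ with values in $[0,1]$, $\psi_1^n|_{V_0}=1_{\{a_1\}}$ and $\mcQ_n(\psi_1^n)\le2$. Suppose $\gamma_n\to\infty$ along a subsequence. Lemma \ref{lemma62} then gives $r_2+r_3\le1$. Let $\psi$ be a limit point of $\psi_1^n$ along this subsequence.

For each $w$, the numbers $\mcQ_n(\psi_1^n\circ F_w)$ are bounded, by \eqref{approx}. Since $\gamma_n\to\infty$, we get $\psi(F_wa_2)=\psi(F_wa_3)$. By continuity, $\psi$ is $(1,k)$-flat for all $k$. By \eqref{coercive}, $O_k(\psi)\le C$ for all $k$, while $O_0(\psi)=1$. Thus $\rho_1(z,r)\geq1\geq r_2+r_3$, contrary to admissibility.

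So $\gamma_n$ is bounded for large $n$. Taking linear combinations, we obtain $\psi_1^n,\psi_2^n,\psi_3^n$ with $\psi_i^n(a_j)=\delta_{ij}$, bounded both in the supremum norm and in $\mcQ_n$.\vspace{0.1cm}

\noindent\textit{The limit.} Since $Y$ has a countable base, a subsequence has a $\Gamma$-limit $\mcE$ \cite[Theorem 8.5]{D}. It is lower semicontinuous, and infinite outside $\mcC_z$. Composition with a Lipschitz map is continuous on $Y$, so applying (E1), (E2) and (RF5) to recovery sequences shows that $\mcE$ has these properties.

By \eqref{coercive}, $O_k\le C\mcE$ for all $k$. As $X_k$ is connected, this gives (RF1) and (RF4). It also shows that an $\mcE$-Cauchy sequence vanishing at $a_1$ converges in $\mcC$. Lower semicontinuity then gives (RF2).

The left inequality in \eqref{approx} gives $\Lambda\mcE\le\mcE$. Conversely, let $f\in\mcC_z$ with $\Lambda\mcE(f)<\infty$, and let $g_i^n$ be recovery sequences for $f\circ F_i$. They remain recovery sequences if we add combinations of the $\psi_j^n$ with coefficients tending to $0$. In this way we first arrange $g_i^n=f\circ F_i$ on $V_0$ for $i\le3$. Since $g_i^n(z_i^n)\to f(F_iz_i)=f(F_4a_i)$, we can then arrange $g_4^n(a_i)=g_i^n(z_i^n)$. Now $\langle g_1^n,\dots,g_4^n\rangle$ belongs to $\mcC_{z^n}$ and converges to $f$ in $Y$. The right inequality in \eqref{approx} gives $\mcE(f)\le\Lambda\mcE(f)$. So (E4) holds.

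Limit points of the $\psi_i^n$ belong to $\mcF$, so Lemma \ref{lemma51} gives (RF3). Finally, $\beta(\mcE)\le1$ by compactness, and $\beta(\mcE)\geq1$ by correcting recovery sequences on $V_0$ as above.
\end{proof}

Assume Theorem \ref{thm35} (c). Then $\bar r<1$ by Lemma \ref{lemma41}, so Lemma \ref{lemma61} applies for all small $\eta$. Proposition \ref{prop63} with $(z^n,r^n)=(z,r)$ yields a $p$-resistance form in $\mathscr E(z,r)$. This proves the existence.

\subsection{Proof of the uniqueness}
Let $\mcE\in\mathscr E(z,r)$ be the $p$-resistance form just constructed. Harmonic functions and fluxes always refer to $\mcE$. If $h\in\mcH(B)$, then (E4) and Lemma \ref{lemma32} give
\begin{equation}\label{kirchhoff}
h\circ F_w\in\mcH\big(B_w\cup(F_w^{-1}B\cap X)\big),\qquad\partial_xh=\sum_{w\in W_n:\,x\in F_wX}r_w^{1-p}\,\partial_{F_w^{-1}x}(h\circ F_w).
\end{equation}
We first study harmonic functions near the corner $a_1$. Put $T=\{a_2,a_3,z_1\}$. By Lemma \ref{lemma32}, $B_{1\cdots1}=B_1=\{a_1\}\cup T$.

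\begin{lemma}\label{lemma64}
Let $g,h\in\mcH(B_1)$ with $g\le h$ and $g|_T\ne h|_T$. Then $g<h$ on $F_1T$.
\end{lemma}
\begin{proof}
Suppose that $F_w\tri\cap B_1=\emptyset$ and that $g(F_wx)=h(F_wx)$ for some $x\in\partial\tri$. We claim that $g=h$ on $F_wX$. Let $y\in B_w\cup\{x\}$ be any point with $g(F_wy)=h(F_wy)$. Both $g$ and $h$ have zero flux at $F_wy$. In the sums \eqref{kirchhoff} for these fluxes, each term for $h$ is at most the corresponding term for $g$, by Lemma \ref{lemma23} (b). So the terms are equal, and $\partial_y(g\circ F_w)=\partial_y(h\circ F_w)$. Lemma \ref{lemma23} (c), applied on $B_w\cup\{x\}$, proves the claim.

Let $I$ be an interval contained in some $X_m\setminus B_1$. By the claim, $\{g=h\}\cap I$ is open and closed in $I$. So if $g=h$ at one point of $I$, then $g=h$ on the closure of $I$.

Now assume $g=h$ at a point of $F_1T$. Then $g=h$ on $F_1L_1$, and hence on $L_2\cup L_3$. For a word $v$ in the letters $2,3$ and $j\in\{2,3\}$, the segments $F_{vj}L_2$ and $F_{vj}L_3$ start at $F_{vj}a_1\in F_v(L_2\cup L_3)$. They avoid $B_1$, except possibly at their endpoints on $L_1$. By induction, $g=h$ on all these segments. Their endpoints are dense in $L_1\supset T$, so $g|_T=h|_T$. This is a contradiction.
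\end{proof}

\begin{lemma}\label{lemma65}
For $i=1,2,3$ there is a nonconstant $h_i\in\mcF$ with the following property. If $B$ is finite, $h\in\mcH(B)$ and $\partial_{a_i}h\ne0$, then
\[\mcE\big(r_i^{-n}h\circ F_i^n-\alpha h_i\big)\to0\qquad\text{for some }\alpha\ne0.\]
\end{lemma}
\begin{proof}
Take $i=1$. For $u\in l(T)$, let $Hu\in\mcH(B_1)$ be equal to $u$ on $T$ and to $0$ at $a_1$. By \eqref{kirchhoff}, $(Hu)\circ F_1=H(Pu)$ for a map $P:l(T)\to l(T)$. This map is continuous, and $P(tu)=tPu$ for $t\in\mathbb R$. By Lemmas \ref{lemma23} (a) and \ref{lemma64},
\begin{equation}\label{strong}
u\le v,\ u\ne v\quad\Longrightarrow\quad Pu<Pv\text{ at every point of }T.
\end{equation}
Brouwer's theorem gives a strictly positive $\varphi$ and $t>0$ with $P\varphi=t\varphi$. Put $h_1=H\varphi$. Lemma \ref{lemma23} (c) with $g=0$ gives $\partial_{a_1}h_1\ne0$. By \eqref{kirchhoff}, the map $\tilde P=r_1^{-1}P$ preserves the quantity $\partial_{a_1}Hu$. Hence $t=r_1$, that is, $\tilde P\varphi=\varphi$.

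Let $u\in l(T)$. By monotonicity, $\max_T(\tilde P^nu/\varphi)$ is nonincreasing and $\min_T(\tilde P^nu/\varphi)$ is nondecreasing. So the orbit is bounded, and the maxima have a limit $\alpha$. Any limit point $v$ of the orbit satisfies $\max_T(v/\varphi)=\max_T(\tilde Pv/\varphi)=\alpha$. By \eqref{strong}, $v=\alpha\varphi$. Thus $\tilde P^nu\to\alpha\varphi$. Since the flux at $a_1$ is preserved and continuous, $\alpha\ne0$ if $\partial_{a_1}Hu\ne0$.

Finally, for large $m$ the function $h\circ F_1^m-h(a_1)$ is of the form $Hu$, and it has nonzero flux at $a_1$. The lemma follows from the continuity of $H$.
\end{proof}

We will use the following observation twice. Let $f\in\mcC$ be nonconstant on $\partial\tri$, and let $B$ be finite. Then $f$ is not locally constant on $\partial\tri\setminus B$. So
\begin{equation}\label{away}
\text{there are $n$ and $v\in S_n$ with $F_v\tri\cap B=\emptyset$ and $f\circ F_v$ nonconstant.}
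\end{equation}

\begin{lemma}\label{lemma66}
Let $B\subset\partial\tri$ be finite, and let $h\in\mcH(B)$ be nonconstant. For at least two indices $i\in\{1,2,3\}$ there is $u\in W_*$ with $\partial_{a_i}(h\circ F_u)\ne0$.
\end{lemma}
\begin{proof}
Each $h\circ F_{w4}$ lies in $\mcH(V_0)$. If one of these functions is nonconstant, we are done by \eqref{green}. Otherwise take $v\in S_n$ from \eqref{away}, and let $y\in B_v\setminus V_0$. Every other $n$-cell that contains $F_vy$ has the letter $4$ in its word, so $h$ is constant on it. By \eqref{kirchhoff}, $\partial_y(h\circ F_v)=0$. Hence the nonconstant function $h\circ F_v\in\mcH(B_v)$ has nonzero flux at two points of $V_0$.
\end{proof}

The next lemma takes the place of the p.c.f. property. Let $\Sigma=\{1,2,3,4\}^{\mathbb N}$ and $[\omega]_n=\omega_1\cdots\omega_n$.

\begin{lemma}\label{lemma67}
For every $\omega\in\Sigma$, we have $\limsup_nd_{[\omega]_n}>0$.
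\end{lemma}
\begin{proof}
By Lemma \ref{lemma32}, each point of $B_{[\omega]_n}\setminus V_0$ has the form $F_v^{-1}z_l\in L_l$. Here $lv$ is a suffix of $[\omega]_n$, and $v$ contains neither $l$ nor $4$. Let $Z$ be the set of all points $F_j^{-m}z_l$ that lie in $\tri$, where $j,l\le3$ and $m\geq0$. This set is finite.

If $F_v^{-1}z_l\notin Z$, then $v$ contains both letters of $\{1,2,3\}\setminus\{l\}$. So among $1,2,3$, the letter $l$ is the one whose last occurrence in $[\omega]_n$ comes first. Therefore $B_{[\omega]_n}$ has at most one point outside $V_0\cup Z$.

Suppose $d_{[\omega]_n}\to0$, and let $x_n\in B_{[\omega]_n}\setminus V_0$ attain this distance. For large $n$, the point $x_n$ is outside the finite set $Z\cup\bigcup_{j\le3}F_j^{-1}Z$. Then $F_{\omega_{n+1}}x_{n+1}$ lies in $B_{[\omega]_n}\setminus(V_0\cup Z)$, so it equals $x_n$. Once $d_{[\omega]_n}<\frac14$, this forces $d_{[\omega]_{n+1}}=2d_{[\omega]_n}$, a contradiction.
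\end{proof}

For $f\in\mcF$, (E4) defines a finite Borel measure $\mu_f$ on $\Sigma$ that gives mass $r_w^{1-p}\mcE(f\circ F_w)$ to the cylinder $\Sigma_w$ of each word $w$.

\begin{proof}[Proof of the uniqueness in Theorem \ref{thm35}]
Let $\mcE'\in\mathscr E(z,r)$, with associated measures $\mu'_f$. By Lemma \ref{lemma54}, $\mcE'$ has domain $\mcF$ and is continuous with respect to $\mcE^{1/p}$. Put $\theta_i=\mcE'(h_i)/\mcE(h_i)$ for $i=1,2,3$.

Let $f\in\mcH(V_m)$ be nonconstant. Since $\mu_f'\le C\mu_f$, there is a bounded density $\vartheta=d\mu'_f/d\mu_f$. By the martingale convergence theorem, $\mu_f$-almost every $\omega$ satisfies $\mu_f(\Sigma_{[\omega]_n})>0$ for all $n$, and
\[\frac1{\mu_f(\Sigma_{[\omega]_n})}\int_{\Sigma_{[\omega]_n}}|\vartheta-\vartheta(\omega)|\,d\mu_f\to0.\]
Fix such an $\omega$. Let $g_n$ be $f\circ F_{[\omega]_n}$, shifted and scaled so that $g_n(a_1)=0$ and $\mcE(g_n)=1$. Then $g_n\in\mcH(B_{[\omega]_n})$ for $n\geq m$, and
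\begin{equation}\label{density}
\mcE'(g_n\circ F_u)-\vartheta(\omega)\mcE(g_n\circ F_u)\to0\qquad\text{for each }u\in W_*.
\end{equation}

By Lemma \ref{lemma67}, we pass to a subsequence on which $d_{[\omega]_n}$ is bounded below. Then \eqref{interp} gives $1=\mcE(g_n)\le CO_0(g_n)$. By Proposition \ref{prop53} and \eqref{equi}, we may also assume that $g_n\to g$ in $\mcC$, and that the sets $B_{[\omega]_n}$ converge to a finite set $B$. The limit $g$ is nonconstant on $\partial\tri$. Choose $v$ for $g$ and $B$ by \eqref{away}, and put $h=g\circ F_v$.

For large $n$ we have $g_n\circ F_v\in\mcH(B_v)$. As $H_{B_v}$ is continuous, $h\in\mcH(B_v)$ and $\mcE(g_n\circ F_v-h)\to0$. So \eqref{density} yields
\[\mcE'(h\circ F_u)=\vartheta(\omega)\mcE(h\circ F_u)\qquad\text{for all }u\in W_*.\]
If $\partial_{a_i}(h\circ F_u)\ne0$, we apply this identity to the words $ui\cdots i$, and Lemma \ref{lemma65} gives $\vartheta(\omega)=\theta_i$. By Lemma \ref{lemma66}, $\vartheta(\omega)$ is therefore equal to at least two of $\theta_1,\theta_2,\theta_3$. Only one number $\theta$ can have this property, and it depends on neither $\omega$ nor $f$. Thus $\mcE'=\theta\mcE$ on $\bigcup_m\mcH(V_m)$.

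Finally, let $f\in\mcF$ and $f_m=H_{V_m}f$. As in Lemma \ref{lemma54}, $f_m\to f$ in $\mcC$. Since $\mcE(f_m)\le\mcE(f)$, lower semicontinuity gives $\mcE(f_m)\to\mcE(f)$. Also $\mcE(\frac12(f+f_m))\geq\mcE(f_m)$. By uniform convexity, $\mcE(f-f_m)\to0$. Hence $\mcE'(f)=\theta\mcE(f)$.
\end{proof}

\subsection{Dependence on the parameters}
\begin{proof}[Proof of Corollary \ref{coro37}]
Since $t\|t<t$, the weights $(t,t,t,s)$ are admissible by Theorem \ref{thm36} (a). The function $t\mapsto\rho(z,(t,t,t,s))$ is continuous and lies between $t$ and $3t$, so it takes the value $1$. This gives existence.

Suppose that $\mcE$ and $\mcE'$ have weights $r=(t,t,t,s)$ and $r'=(t',t',t',s)$ with $t<t'$. Let $h\in\mcH(V_0)$ be nonconstant, where $\mcH$ and $\mu_h$ refer to $\mcE$. Apply \eqref{interp2} to $\mcE'$, and use $D_0\le C\mcE'$ and $O_0\le C\mcE$. We obtain
\[0<D_0(h)\le C\int_\Sigma\big(r_{[\omega]_n}/r'_{[\omega]_n}\big)^{p-1}d\mu_h(\omega),\qquad n\geq0.\]
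By dominated convergence, $\mu_h$ must have an atom of the form $w444\cdots$.

On the other hand, a nonconstant $g\in\mcH(V_0)$ cannot be constant on each of $F_1X,F_2X,F_3X$. By compactness, there is $c<1$ with $s^{1-p}\mcE(g\circ F_4)\le c\,\mcE(g)$ for all $g\in\mcH(V_0)$. As $h\circ F_{w4^n}\in\mcH(V_0)$ for $n\geq1$, we get $\mu_h(\Sigma_{w4^n})\to0$. This contradiction shows that $t$ is unique.

On $\AG_\lambda$, let $\sigma$ be the rotation of $\tri$ by $2\pi/3$. It commutes with $F_4$, and conjugation by it permutes $F_1,F_2,F_3$. So $f\mapsto\mcE(f\circ\sigma)$ belongs to $\mathscr E(z,r)$ and equals $\theta\mcE$ for some $\theta>0$. Since $\sigma^3$ is the identity, $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm38}]
Let $(z^n,r^n)\to(z,r)\in\Omega$, where for the moment $(z^n,r^n)$ need not be admissible. Let $\rho^*$ be a limit point of $\rho(z^n,r^n)$. By \eqref{trivial}, $0<\rho^*<\infty$. Along a corresponding subsequence, apply Lemma \ref{lemma61} to the weights $r^n/\rho(z^n,r^n)$. Proposition \ref{prop63} shows that $\mathscr E(z,r/\rho^*)\ne\emptyset$. By Proposition \ref{prop53},
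\[\rho^*=\rho(z,r)<\min\{r_1+r_2,r_2+r_3,r_3+r_1\}.\]
So $\rho(z^n,r^n)\to\rho(z,r)$, and by \eqref{trivial} the pair $(z^n,r^n)$ is admissible for large $n$.

Now apply Proposition \ref{prop63} to $\mcQ_n=\mcE_{z^n,r^n}$. By uniqueness, every subsequence has a further subsequence that $\Gamma$-converges to $\mcE_{z,r}$. Hence the whole sequence does \cite[Proposition 8.3]{D}.
\end{proof}

\section{Regular and irregular cases}
It remains to prove the last assertion of Theorem \ref{thm35}.

\begin{proposition}\label{prop71}
Let $\mcE\in\mathscr E(z,r)$.

(a). If $r_4<1$, every $f\in\mcF$ extends continuously to $\AG_z$. In this way $(\mcE,\mcF)$ becomes a $p$-resistance form on $\AG_z$, and $\mcF$ is dense in $C(\AG_z)$.

(b). If $r_4\geq1$, then $\mcF$ contains an unbounded function.
\end{proposition}
\begin{proof}
(a). Put $\hat r=\max\{\bar r,r_4\}<1$. Each point of $X_{n+1}$ is joined to $X_n$ by at most four sets $F_w\partial\tri$, $w\in W_{n+1}$. By Proposition \ref{prop53}, $\osc_Xf\le C\sum_n\hat r^{\,n/p'}\mcE(f)^{1/p}$. Applying this to $f\circ F_w$ gives
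\[(\osc_{F_wX}f)^p\le Cr_w^{p-1}\mcE(f),\qquad w\in W_*.\]
The sets $F_w\AG_z$, $w\in W_n$, that contain a given $x\in\AG_z$ form a neighbourhood of $x$. If there are several, then $x$ lies in each of the corresponding cells, by Lemma \ref{lemma32}. So $f$ extends continuously, and (RF4) holds on $\AG_z$.

Two distinct points lie in disjoint sets $F_w\AG_z$ and $F_{w'}\AG_z$ of the same level. Put the constants $1$ and $0$ on these two cells, and interpolate on the others by Lemma \ref{lemma51}. This gives (RF3). Density follows from the lattice form of the Stone--Weierstrass theorem.

(b). For $i\le3$, choose $g_i\in\mcF$ with $g_i\geq0$, $g_i|_{V_0}=0$ and $g_i(z_i)=1$. Put $\phi_0=\langle g_1,g_2,g_3,1\rangle$ and $\phi_{n+1}=\langle0,0,0,\phi_n\rangle$. The series $f=\sum_n\phi_n/(n+1)$ is a finite sum on each $X_m$. By (E4) and lower semicontinuity,
\[\mcE(f)\le\sum_{n\geq0}(n+1)^{-p}r_4^{(1-p)n}\mcE(\phi_0)<\infty.\]
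However, $f\geq\sum_{n<N}(n+1)^{-1}$ on $F_4^NX$ for every $N$.
\end{proof}

\end{document}
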